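\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xhat}{\widehat{x}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Top}{top}

\begin{document}

\title{Head Approximation Suffices for\\ Model-Based Compressive Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
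\maketitle

\begin{abstract}
Model-based compressive sensing recovers a signal with structured support from few linear measurements by repeatedly projecting onto the signal model. Hegde, Indyk, and Schmidt showed that the exact projection can be replaced by two approximate ones: a \emph{head} oracle, which approximately maximizes the retained mass, and a \emph{tail} oracle, which approximately minimizes the discarded mass. For some basic models the first task is easy and the second is NP-hard.

We prove that the head oracle alone gives the same recovery guarantee from the same order of measurements, for every structured sparsity model. The result holds in the $\ell_2$-norm, where any restricted isometry constant below one can be tolerated, and in the $\ell_1$-norm, where the matrix need not come from an expander graph. The main step converts any head oracle, with logarithmically many calls, into a tail oracle for a fractional relaxation of the model. Conversely, we show that no efficient algorithm achieves this guarantee from a tail oracle alone.

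As applications, we obtain a sample-optimal scheme for arbitrarily overlapping groups, and nearly-linear time projections for the Constrained Earth Mover Distance model.
\end{abstract}

\section{Introduction}

In \emph{robust sparse recovery}, one observes $y=Ax+e$, where $A$ is a known $m\times n$ matrix, $x$ is a sparse signal, and $e$ is arbitrary noise. The task is to compute an estimate $\xhat$ with
\begin{equation}\label{eq:goal}
\norm{x-\xhat}_p\le C\norm{e}_p .
\end{equation}
For general $k$-sparse signals, this takes $\Theta(k\log(n/k))$ measurements~\cite{DIPW}. Fewer are needed if the support of $x$ is known to lie in a set from a family $\M$, called a \emph{model}. For $p=2$, Baraniuk et al.~\cite{BCDH} achieve $m=O(k+\log|\M|)$. They require a matrix with the restricted isometry property on the model (the \emph{model-RIP}) and an algorithm that projects onto the model exactly.

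Exact projection is often slow or NP-hard. Hegde, Indyk, and Schmidt~\cite{HIS} therefore replaced it by two oracles. On input $z$, a \emph{head} oracle and a \emph{tail} oracle return supports $H(z)$ and $T(z)$, from possibly larger models $\M_H$ and $\M_T$, such that
\[
\norm{z_{H(z)}}_p\ge c_H\max_{S\in\M}\norm{z_S}_p
\qquad\text{and}\qquad
\norm{z-z_{T(z)}}_p\le c_T\min_{S\in\M}\norm{z-z_S}_p .
\]
Their main theorem \cite[Theorem~1]{HIS} says that the model-RIP and \emph{both} oracles give \eqref{eq:goal} for $p\in\{1,2\}$.

The two requirements differ greatly in strength. A head oracle may always lose a constant fraction of its input, whereas a tail oracle must lose nothing when the input lies in the model. If $\M$ consists of the unions of $g$ overlapping groups, then head approximation is maximum coverage, for which the greedy algorithm suffices. Tail approximation contains set cover, and it is NP-hard even if the output may use any constant multiple of $g$ groups. It is thus natural to ask which of the two oracles is really needed.

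\subsection{Summary of Our Results}

We show that the head oracle is sufficient by itself, and that the tail oracle is not. Below, $\M_H^{\oplus K}$ is the family of unions of $K$ sets from $\M_H$. Section~\ref{sec:prelims} contains the other definitions.

\begin{theorem}[Signal recovery from a head oracle]\label{thm:main}
Let $p\in\{1,2\}$, let $H$ be a $(c_H,\M,\M_H,p)$-head oracle, let $c=c_H^p$, and let $k$ be the largest size of a set in $\M_H$. Assume one of the following:
\begin{enumerate}[label=(\alph*),nosep]
\item $A$ has the $(c/6000,\,\M_H^{\oplus2})$-model-RIP in the $\ell_p$-norm; or
\item $p=2$, and for some $\delta<1$ the matrix $A$ has the $(\delta,\M_H^{\oplus K})$-model-RIP with $K=\big\lceil\frac{300}{c(1-\delta)}\big\rceil$.
\end{enumerate}
Then there is a deterministic algorithm that accesses the model only through $H$ and, given $y=Ax+e$ for any $x$ in the model and any $e$, computes in $t$ iterations an estimate $x^t$ with
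\[
\norm{x-x^t}_p\le 2^{-t}\norm{x}_p+C\norm{e}_p .
\]
Here $C=18$ in case (a) and $C=12/\sqrt{1-\delta}$ in case (b). For constant $c$ and $\delta$, an iteration takes polynomial time and makes $O(\log 2k)$ calls to $H$.
\end{theorem}

In particular, \eqref{eq:goal} holds with constant $C+1$ once $t\ge\log_2(\norm{x}_p/\norm{e}_p)$. For $p=2$ and constant $c_H$, a Gaussian matrix with $O(k+\log|\M_H|)$ rows suffices. Up to numerical constants, which we have not optimized, Theorem~\ref{thm:main} strengthens the main theorem of~\cite{HIS} in three ways.
\begin{enumerate}[label=(\arabic*),nosep]
\item There is no tail oracle, and hence no RIP assumption on its output model.
\item For $p=2$, every RIP constant $\delta<1$ is allowed. The analysis in~\cite{HIS} needs a small $\delta$ regardless of the order of the RIP.
\item For $p=1$, the matrix may have arbitrary real entries. The algorithm in~\cite{HIS} is defined for adjacency matrices of expanders.
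\end{enumerate}
There are two costs. An iteration makes logarithmically many head calls instead of a constant number, and the estimate lies only in a fractional relaxation of $\M_H$. If a tail oracle is available, a single call at the end moves the estimate into $\M_T$ (Corollary~\ref{cor:proper}).

\subsection{Paper Outline}

\paragraph{A negative result for tail oracles.}
Section~\ref{sec:negative} constructs models for which $O(k)$ measurements give the model-RIP. For every $c_T>1$, any algorithm that sees these models only through a tail oracle needs $\Omega(k\log(n/k))$ measurements or $2^{\Omega(k)}$ oracle calls.

\paragraph{Fractional models.}
Section~\ref{sec:frac} considers supports that have a \emph{fractional} cover of constant weight by sets from $\M_H$. An integral cover of such a support can need logarithmically many sets. Nevertheless, every model-RIP matrix is also a restricted isometry on these supports.

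\paragraph{From head to tail.}
Section~\ref{sec:tail} uses the head oracle to compute a tail approximation, with ratio arbitrarily close to one, whose support is fractionally covered.

\paragraph{Recovery algorithms.}
Sections~\ref{sec:iht} and~\ref{sec:pursuit} combine these two tools to prove cases (a) and (b) of Theorem~\ref{thm:main}.

\paragraph{Case studies.}
Section~\ref{sec:cases} treats overlapping groups and the Constrained Earth Mover Distance (CEMD) model.

\subsection{Prior Work}

The two-oracle framework of~\cite{HIS} has been applied to graph sparsity~\cite{HISgraph} and tree sparsity~\cite{BIS,HJLW}, and extended to general unions of subspaces~\cite{HISuos,FGJR}. All of these works use both oracles. The paper~\cite{HIS} also shows that one particular algorithm, model-based iterative hard thresholding (IHT), fails with only a tail oracle. Our negative result applies to all algorithms.

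Earlier methods that use only head-type approximations have weaker guarantees. The error bound of Kyrillidis and Cevher~\cite{KC} has an additive term that scales with the signal. Jain, Rao, and Dhillon~\cite{JRD} handle overlapping groups and arbitrary condition numbers, but their number of measurements grows with $\log(1/\eps)$ for target accuracy $\eps$. Zhou and Sun~\cite{ZS} analyze Frank--Wolfe methods with a head oracle and obtain sublinear convergence of the objective over an enlarged convex set.

For overlapping groups, Bah, Kurtz, and Schaudt~\cite{BKS} construct a tail oracle by LP rounding when each coordinate lies in a bounded number of groups. Rao, Recht, and Nowak~\cite{RRN} state a bound of $O(gb+g\log M)$ Gaussian measurements for recovering a fixed signal by convex programming, when $g$ of $M$ groups of size at most $b$ are active. Our bound is never larger in order, and one matrix serves all signals. For the CEMD model, the papers~\cite{HISgraph,HJLW} already removed the extra $\log\log$ factor from the measurement bound of~\cite{HIS}. On signals with $h$ rows, their projections work on a graph with $\Theta(nh)$ edges. We match their measurement bound with projections that take nearly-linear time in $n$.

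Our proofs use several known techniques. Computing fractional covers by multiplicative reweighting is classical~\cite{PST,BG}, and Carr and Vempala~\cite{CV} derive convex decompositions from approximation algorithms. We interleave reweighting with local-ratio steps in the style of Bar-Yehuda and Even~\cite{BE}. Lemma~\ref{lem:transfer} is a model-based form of Maurey's empirical method, as used in Oliveira's transfer principle~\cite{Oli}. The first half of the proof of Lemma~\ref{lem:col} follows Indyk and Razenshteyn~\cite{IR}. The inner loop in Section~\ref{sec:iht} is the boosting procedure of~\cite{HIS}, and our weighted median generalizes the median operator used in~\cite{BBC,HIS}. Lemma~\ref{lem:greedy} adapts the standard analysis of fully corrective greedy selection~\cite{SSZ}.

\section{Preliminaries}\label{sec:prelims}

For $z\in\R^n$ and $\Omega\subseteq[n]$, the vector $z_\Omega$ agrees with $z$ on $\Omega$ and is zero elsewhere. We write $\Omega^c$ for the complement of $\Omega$ and $\one_\Omega$ for its indicator vector. For a nonnegative vector $u$, let $u(\Omega)=\sum_{j\in\Omega}u_j$. A \emph{weighted median} of a list of weighted numbers is a member $\sigma$ of the list such that the numbers $\le\sigma$ and the numbers $\ge\sigma$ each carry at least half of the weight. It can be found in linear time. Running times count operations on real numbers.

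A \emph{model} is a family $\M$ of subsets of $[n]$. Its closure under taking subsets is $\M^+$, and its signals are $\cM=\{x:\supp(x)\in\M^+\}$. The family $\M^{\oplus K}$ consists of the unions of $K$ not necessarily distinct sets from $\M$.

\begin{definition}[Model-RIP~\cite{BCDH,IR}]
A matrix $A$ has the $(\delta,\M)$-model-RIP in the $\ell_p$-norm if
$(1-\delta)\norm{v}_p^p\le\norm{Av}_p^p\le(1+\delta)\norm{v}_p^p$
whenever $\supp(v)\in\M^+$. If no norm is named, then $p=2$.
\end{definition}

\begin{fact}[\cite{BD,BCDH}]\label{fact:rip}
Fix $\delta\in(0,1)$, and suppose that all sets in $\M$ have size at most $k$. There is a constant $C_\delta$ such that, for $m\ge C_\delta(k+\log|\M|+u)$, an $m\times n$ matrix with i.i.d.\ $N(0,1/m)$ entries has the $(\delta,\M)$-model-RIP with probability at least $1-\exp(-u)$.
\end{fact}

Passing from $\M$ to $\M^{\oplus K}$ multiplies $k+\log|\M|$ by at most $K$.

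\begin{definition}[Approximation oracles~\cite{HIS}]
Let $0<c_H\le1\le c_T$. A $(c_H,\M,\M_H,p)$-head oracle maps each $z\in\R^n$ to a set $H(z)\in\M_H^+$ with $\norm{z_{H(z)}}_p\ge c_H\norm{z_S}_p$ for all $S\in\M$. A $(c_T,\M,\M_T,p)$-tail oracle maps each $z$ to a set $T(z)\in\M_T^+$ with $\norm{z-z_{T(z)}}_p\le c_T\norm{z-z_S}_p$ for all $S\in\M$.
\end{definition}

From Section~\ref{sec:frac} on, $H$ is a $(c_H,\M,\M_H,p)$-head oracle and $c=c_H^p$. For a nonnegative vector $u$, let $H[u]$ be the output of $H$ on the vector with entries $u_j^{1/p}$. Then
\begin{equation}\label{eq:head}
u(H[u])\ge c\,u(S)\qquad\text{for all }S\in\M^+ .
\end{equation}

\section{A Negative Result}\label{sec:negative}

We first show that Theorem~\ref{thm:main} becomes false if the head oracle is replaced by a tail oracle. The model consists of one hidden support and all very small supports. The small supports let the oracle answer almost every query without revealing the hidden one.

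Fix $c_T>1$ and $C\ge1$, and set $\theta=\min\{1/2,\,1-c_T^{-2}\}$. Let $n=kd$ with $d\ge3$ and $k\ge\ln d$, and split $[n]$ into $k$ blocks of size $d$. The random set $S$ contains one uniform element of each block, chosen independently. Define
\[
\ell=\lceil k/\ln d\rceil,\qquad \M_S=\{S\}\cup\{\Omega\subseteq[n]:|\Omega|=\ell\}.
\]
We have $\binom n\ell\le(3d\ln d)^\ell\le d^{3\ell}\le\exp(6k)$. By Fact~\ref{fact:rip}, $O(k)$ Gaussian measurements give the model-RIP for $\M_S^{\oplus K}$, for any constants $K$ and $\delta$.

Let $\Top(z)$ be the set of the $\ell$ entries of $z$ with largest magnitude, with ties broken by index, and let
\[
T_S(z)=\begin{cases}\Top(z)&\text{if }\norm{z-z_{\Top(z)}}_2\le c_T\norm{z-z_S}_2,\\ S&\text{otherwise.}\end{cases}
\]
Since $\Top(z)$ is optimal among sets of size $\ell$, this is a $(c_T,\M_S,\M_S,2)$-tail oracle.

We make the following assumptions in this section:
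(i) $d$ exceeds a constant that depends only on $\theta$.
(ii) $A$ is a fixed matrix with $m\le k\ln d/(400C^2)$ rows.
(iii) $\norm{Av}_2^2\le2\norm{v}_2^2$ for all $\ell$-sparse $v$, which follows from the model-RIP for any $\M_S$.
(iv) $y=Ax+e$, where $x=\one_S$ and $e\sim N(0,\sigma^2I_m)$ is independent of $S$, with $\sigma^2=k/(100C^2m)$.

\begin{lemma}\label{lem:guess}
If $\omega\in[0,1]^n$ is a function of $y$, then
\[
\Pr\big[\,\omega([n])\ge\ell\ \text{ and }\ \omega(S)\ge\theta\,\omega([n])\,\big]\le\exp(-\theta k/16).
\]
\end{lemma}
\begin{proof}
Call the event $\mathcal E$, and let $u=\lceil\theta\ell/2\rceil$, so that $\theta k/(2\ln d)\le u\le\ell$. If $\omega([n])\ge\ell$, form a set $J$ by drawing $u$ indices without replacement, with probabilities proportional to $\omega$. Otherwise let $J=\emptyset$. On $\mathcal E$, the earlier draws remove weight at most $u-1\le\theta\,\omega([n])/2$, so each draw lands in $S$ with probability at least $\theta/2$. Hence
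\[
\Pr[\mathcal E]\le(2/\theta)^u\sum_I\Pr[J=S_I],
\]
where $I$ ranges over the sets of $u$ blocks and $S_I$ is the part of $S$ in these blocks.

Fix $I$, and condition on $S\setminus S_I$ and on the random bits used for the draws. Then $J$ is a function of $y'=\mu+e$, where $\mu=A\one_{S_I}$. Let $\Pr_0$ be the law under which $y'\sim N(0,\sigma^2I_m)$ is independent of $S_I$. Then $\Pr_0[J=S_I]\le d^{-u}$. The density of the true law of $(S_I,y')$ with respect to $\Pr_0$ is
$Z=\exp\big(\langle y',\mu\rangle/\sigma^2-\norm{\mu}_2^2/(2\sigma^2)\big)$.
By (iii) and (ii),
\[
\E_0Z^2=\E\exp(\norm{\mu}_2^2/\sigma^2)\le\exp(2u/\sigma^2)\le d^{u/2}.
\]
The Cauchy--Schwarz inequality gives $\Pr[J=S_I]\le d^{-u/4}$. There are $\binom ku\le(3k/u)^u\le(6\ln d/\theta)^u$ choices of $I$. By (i), we conclude that
\[
\Pr[\mathcal E]\le\big(12\,\theta^{-2}d^{-1/4}\ln d\big)^u\le d^{-u/8}\le\exp(-\theta k/16).\qedhere
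\]
\end{proof}

\begin{theorem}[A tail oracle does not suffice]\label{thm:negative}
Under assumptions (i)--(iv), consider any randomized algorithm that is given $A$ and $y$ and makes at most $q$ calls to $T_S$. Its output satisfies $\norm{x-\xhat}_2\le C\norm{e}_2$ with probability at most $\frac1{25}+(q+1)\exp(-\theta k/16)$.
\end{theorem}
\begin{proof}
Fix the random bits of the algorithm, and simulate it for at most $q$ calls with $\Top$ in place of $T_S$. The queries and the output of the simulation are functions of $y$.

The real run differs from the simulation only if some simulated query $z$ has $\norm{z-z_{\Top(z)}}_2>c_T\norm{z_{S^c}}_2$. Let $\zeta$ be the $\ell$-th largest magnitude in $z$, which is then positive, and put $\omega_j=\min\{1,z_j^2/\zeta^2\}$. We get $\omega([n])\ge\ell$ and
\[
\omega(S^c)\le\norm{z_{S^c}}_2^2/\zeta^2<c_T^{-2}\norm{z-z_{\Top(z)}}_2^2/\zeta^2\le(1-\theta)\,\omega([n]).
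\]
By Lemma~\ref{lem:guess}, the two runs differ with probability at most $q\exp(-\theta k/16)$.

Markov's inequality gives $\Pr[C^2\norm{e}_2^2>k/4]\le1/25$. It remains to bound the probability that the simulated output has $\norm{x-\xhat}_2^2\le k/4$. Let $W$ be the set of the $k$ largest entries of $\xhat$, and pair each $j\in S\setminus W$ with a distinct $j'\in W\setminus S$. Since $\xhat_{j'}\ge\xhat_j$, each pair contributes $(1-\xhat_j)^2+\xhat_{j'}^2\ge1/2$ to the squared error. Hence $|W\cap S|\ge k/2$. By Lemma~\ref{lem:guess} with $\omega=\one_W$, this has probability at most $\exp(-\theta k/16)$.
\end{proof}

The condition $c_T>1$ is necessary, because a tail oracle with $c_T=1$ is also a head oracle.

\section{Fractional Models}\label{sec:frac}

A tail oracle is useful in recovery because it keeps the iterates on supports where $A$ is nearly an isometry. In this section, we show that such supports need not be unions of few sets from the model.

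\begin{definition}[Fractional model]
The fractional cover number of $\Gamma\subseteq[n]$ is
\[
\tau(\Gamma)=\min\Big\{\sum_{\Omega\in\M_H}\pi_\Omega\ :\ \pi\ge0,\ \ \sum_{\Omega\ni j}\pi_\Omega\ge1\text{ for all }j\in\Gamma\Big\},
\]
with $\tau(\Gamma)=\infty$ if the program is infeasible. For $L\ge1$, let $\F_L=\{\Gamma:\tau(\Gamma)\le L\}$.
\end{definition}

The function $\tau$ is monotone and subadditive, and it is at most $1$ on $\M_H^+$. If the sets in $\M_H$ have size at most $k$, then $|\Gamma|\le k\,\tau(\Gamma)$.

\begin{lemma}\label{lem:basic}
(a) Every $S\in\M^+$ has $\tau(S)\le1/c$.
(b) For every $\Gamma\in\F_L$ there is a random set $\Omega\subseteq\Gamma$ such that $\Omega\in\M_H^+$ and $\Pr[j\in\Omega]=1/L$ for all $j\in\Gamma$.
\end{lemma}
\begin{proof}
(a) By LP duality, $\tau(S)$ is the supremum of $u(S)$ over all $u\ge0$ with $u(\Omega)\le1$ for every $\Omega\in\M_H$. For such $u$, inequality~\eqref{eq:head} gives $c\,u(S)\le u(H[u])\le1$.

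(b) Let $\pi$ be an optimal cover. Let $\Omega'$ equal $\Omega\in\M_H$ with probability $\pi_\Omega/L$, and let it be empty with the remaining probability. Each $j\in\Gamma$ has $p_j=\Pr[j\in\Omega']\ge1/L$. Now keep each $j\in\Omega'\cap\Gamma$ with probability $1/(Lp_j)$.
\end{proof}

\begin{lemma}[RIP on fractional models]\label{lem:transfer}
Let $s\ge0$ and $q\ge2$ be integers, and let $A$ have the $(\delta,\M_H^{\oplus(s+q)})$-model-RIP. Let $U$ be a union of $s$ sets from $\M_H^+$, and let $\Gamma\in\F_L$. Then every $v$ supported on $U\cup\Gamma$ satisfies
\[
\big|\norm{Av}_2^2-\norm{v}_2^2\big|\le\delta\Big(1+\frac{2L}{q-1}\Big)\norm{v}_2^2 .
\]
\end{lemma}
\begin{proof}
Draw $\Omega_1,\dots,\Omega_q$ independently from Lemma~\ref{lem:basic}(b), applied to $\Gamma\setminus U$. Let $V_i=v_U+Lv_{\Omega_i}$, and let $V$ be the average of the $V_i$. Then $\E V_i=v$ and $\E\norm{V_i}_2^2\le L\norm{v}_2^2$. By independence, every quadratic form $Q$ satisfies
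\begin{equation}\label{eq:maurey}
q\,\E Q(V)=(q-1)Q(v)+\E Q(V_1).
\end{equation}
Take $Q(u)=\norm{Au}_2^2-\norm{u}_2^2$. The model-RIP applies to $V$ and to $V_1$, so
\[
(q-1)|Q(v)|\le\delta\big(q\,\E\norm{V}_2^2+\E\norm{V_1}_2^2\big)\le\delta(q-1+2L)\norm{v}_2^2 .
\]
The last step uses \eqref{eq:maurey} for the form $\norm{\cdot}_2^2$.
\end{proof}

For $p=1$, we transfer a form of expansion instead. Given $v\in\R^n$ and a row index $a\in[m]$, let $v^{(a)}$ be the vector with entries $A_{aj}v_j$. Define the \emph{collision mass}
\[
\col(v)=\sum_{a=1}^m\big(\norm{v^{(a)}}_1-\norm{v^{(a)}}_\infty\big).
\]

\begin{lemma}[Expansion on fractional models]\label{lem:col}
Let $A$ have the $(\delta,\M_H^{\oplus2})$-model-RIP in the $\ell_1$-norm. If $\supp(v)\in\F_L$, then $\col(v)\le8\delta L\norm{v}_1$.
\end{lemma}
\begin{proof}
First let $u$ be supported on a set in $\M_H^{\oplus2}$, and let $u'$ be $u$ with independent random signs on its entries. Then
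\[
(1-\delta)\norm{u}_1\le\E\norm{Au'}_1\le\sum_a\norm{u^{(a)}}_2\le\sum_a\frac{\norm{u^{(a)}}_1+\norm{u^{(a)}}_\infty}{2}=\sum_a\norm{u^{(a)}}_1-\frac{\col(u)}2 .
\]
The columns of $A$ indexed by $\supp(u)$ have $\ell_1$-norm at most $1+\delta$, so $\sum_a\norm{u^{(a)}}_1\le(1+\delta)\norm{u}_1$. Hence $\col(u)\le4\delta\norm{u}_1$.

Now draw $\Omega,\Omega'$ independently from Lemma~\ref{lem:basic}(b), applied to $\supp(v)$, and let $u=v_{\Omega\cup\Omega'}$. For each row $a$, let $j_a$ maximize $|A_{aj}v_j|$. If $j_a\in\Omega$, then row $a$ contributes at least $\sum_{j\in\Omega'\setminus\{j_a\}}|A_{aj}v_j|$ to $\col(u)$. Otherwise its contribution is nonnegative. Therefore
\[
\col(v)/L^2\le\E\col(u)\le4\delta\,\E\norm{u}_1\le8\delta\norm{v}_1/L .\qedhere
\]
\end{proof}

\section{Tail Approximation from a Head Oracle}\label{sec:tail}

We now build a tail oracle whose output lies in a fractional model; see Algorithm~\ref{alg:tail}. It maintains a set $R$ of surviving coordinates. Each survivor $j$ has a \emph{weight} $\lambda_j$, which records how rarely $j$ has been covered, and a \emph{budget} $b_j$, which starts at $|z_j|^p$. The head oracle sees only the weights. If it covers a good fraction of them, we make progress towards a fractional cover. If it does not, then every support in $\M$ misses most of the weight, and this pays for discarding half of the weight. In both cases the total weight drops, so the number of rounds does not depend on the magnitudes of the entries of $z$.

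\begin{algorithm}[t]
\caption{Fractional tail approximation}\label{alg:tail}
\begin{algorithmic}[1]
\Function{FracTail}{$z,\eps$}
\State $R\gets\supp(z)$,\quad $\lambda\gets\one_R$,\quad $b_j\gets|z_j|^p$ for all $j$
\State $N\gets\max\{|R|,2\}$,\quad $\gamma\gets c\eps/4$,\quad $\rho\gets\lceil8\gamma^{-1}\ln N\rceil$
\For{$\rho$ rounds, stopping early if $R=\emptyset$}
  \State $\Omega\gets H[\lambda]$
  \If{$\lambda(\Omega)\ge\gamma\,\lambda(R)$}\Comment{covering round}
    \State $\lambda_j\gets\lambda_j/2$ for all $j\in\Omega$
  \Else\Comment{discarding round}
    \State $\sigma\gets$ a weighted median of $(b_j/\lambda_j)_{j\in R}$ with weights $\lambda_j$
    \State $d_j\gets\min\{b_j,\sigma\lambda_j\}$ for all $j$
    \State $b\gets b-d$,\quad $R\gets\supp(b)$,\quad $\lambda\gets\lambda_R$
  \EndIf
\EndFor
\State \textbf{return} $R$
\EndFunction
\end{algorithmic}
\end{algorithm}

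\begin{theorem}\label{thm:tail}
Let $p\ge1$ and $0<\eps\le1$. The set $R$ returned by \textsc{FracTail}$(z,\eps)$ satisfies $\tau(R)\le8/(c\eps)$ and
\begin{equation}\label{eq:tail}
\norm{z_{S\setminus R}}_p^p\le\eps\,\norm{z_{S^c}}_p^p\qquad\text{for all }S\in\M^+ .
\end{equation}
In particular, \textsc{FracTail} is a $((1+\eps)^{1/p},\M,\F_{8/(c\eps)},p)$-tail oracle. It makes $O(\frac{\log N}{c\eps})$ calls to $H$, where $N=\max\{|\supp(z)|,2\}$, and spends $O(n)$ additional time per call.
\end{theorem}
\begin{proof}
The algorithm maintains $R=\supp(b)=\supp(\lambda)$. The bounds on time and calls are immediate.

We first bound $\tau(R)$, assuming $R\neq\emptyset$. A covering round multiplies the total weight by at most $1-\gamma/2$. A discarding round removes every $j\in R$ with $b_j/\lambda_j\le\sigma$, so it multiplies the total weight by at most $1/2\le1-\gamma/2$. Suppose that $j$ survives to the end and lies in $\Omega$ in $n_j$ covering rounds. Then
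\[
2^{-n_j}=\lambda_j\le N\exp(-\gamma\rho/2)\le\exp(-3\gamma\rho/8),
\]
so $n_j\ge\frac{3\gamma\rho}{8\ln2}\ge\gamma\rho/2$. Assigning $2/(\gamma\rho)$ to the set $\Omega$ of each covering round (or to a superset in $\M_H$) therefore gives a fractional cover of $R$. Its total weight is at most $2/\gamma=8/(c\eps)$.

Next, fix $S\in\M^+$ and consider a discarding round, with $\lambda$, $b$, and $R$ taken before the update. By \eqref{eq:head},
\[
d(S)\le\sigma\lambda(S)\le\sigma\lambda(\Omega)/c\le\eps\sigma\lambda(R)/4 .
\]
The coordinates with $b_j/\lambda_j\ge\sigma$ carry at least half of the weight and have $d_j=\sigma\lambda_j$, so $d([n])\ge\sigma\lambda(R)/2$. It follows that $d(S)\le\frac\eps2\big(d(S)+d(S^c)\big)$, and hence $d(S)\le\eps\,d(S^c)$.

Let $D$ be the sum of the vectors $d$ over all discarding rounds. Then $D_j\le|z_j|^p$ for all $j$, with equality outside the final set $R$. Thus
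\[
\norm{z_{S\setminus R}}_p^p\le D(S)\le\eps\,D(S^c)\le\eps\,\norm{z_{S^c}}_p^p .
\]
The tail guarantee follows because $R^c\subseteq(S\setminus R)\cup S^c$.
\end{proof}

The recovery algorithms use only $\eps=1$. We write $\textsc{Prune}(z)=z_R$, where $R=\textsc{FracTail}(z,1)$.

\begin{corollary}\label{cor:prune}
The support of $\textsc{Prune}(z)$ lies in $\F_{8/c}$, and $\norm{x-\textsc{Prune}(z)}_p\le2\norm{x-z}_p$ for all $x\in\cM$.
\end{corollary}
\begin{proof}
Let $S=\supp(x)$. Then $x-z_R=(x-z)_{S\cup R}+z_{S\setminus R}$. By \eqref{eq:tail}, the last term has norm at most $\norm{z_{S^c}}_p\le\norm{x-z}_p$.
\end{proof}

\section{Head-Only IHT}\label{sec:iht}

In this section, we prove case (a) of Theorem~\ref{thm:main}. Algorithm~\ref{alg:iht} treats both norms and differs between them only in a map $P:\R^m\to\R^n$. For $p=2$, let $P(y)=A^Ty$. For $p=1$, let $P(y)_j$ be a weighted median of the numbers $y_a/A_{aj}$ with weights $|A_{aj}|$, taken over the rows with $A_{aj}\ne0$. If column $j$ is zero, let $P(y)_j=0$. In both cases, evaluating $P$ takes time linear in the size of a sparse representation of $A$.

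\begin{algorithm}[t]
\caption{Head-only IHT}\label{alg:iht}
\begin{algorithmic}[1]
\Function{Head-IHT}{$y,A,t$}
\State $x^0\gets0$,\quad $s\gets\lceil8^p/c\rceil$
\For{$i\gets0,\dots,t-1$}
  \State $u\gets x^i+P(y-Ax^i)$,\quad $\Gamma_0\gets\supp(x^i)$
  \For{$l\gets1,\dots,s$}
    \State $\Gamma_l\gets\Gamma_{l-1}\cup H(u-u_{\Gamma_{l-1}})$
  \EndFor
  \State $x^{i+1}\gets\textsc{Prune}(u_{\Gamma_s})$
\EndFor
\State \textbf{return} $x^t$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:proxy}
Let $A$ have the $(\delta,\M_H^{\oplus2})$-model-RIP in the $\ell_p$-norm, and let $L\ge1$ satisfy $\delta L\le1/34$. If $\supp(r)\subseteq\Lambda\in\F_L$, then for all $e\in\R^m$,
\[
\norm{(P(Ar+e)-r)_\Lambda}_p\le\mu_p\,\delta L\norm{r}_p+4\norm{e}_p,\qquad\text{where }\mu_1=32,\ \mu_2=3 .
\]
\end{lemma}
\begin{proof}
Let $f=(P(Ar+e)-r)_\Lambda$.

\emph{Case $p=2$.} Let $A_\Lambda$ be the submatrix with the columns in $\Lambda$. Lemma~\ref{lem:transfer} with $s=0$ and $q=2$ shows that $A_\Lambda^TA_\Lambda-I$ has operator norm at most $3\delta L$. Hence $A_\Lambda$ has operator norm at most $2$. The claim follows from $f=(A_\Lambda^TA_\Lambda-I)r+A_\Lambda^Te$.

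\emph{Case $p=1$.} Put $\xi_{aj}=e_a+\sum_{j'\ne j}A_{aj'}r_{j'}$. For $j\in\Lambda$, the number $f_j$ is a weighted median of the numbers $\xi_{aj}/A_{aj}$. So the rows with $|\xi_{aj}|\ge|A_{aj}f_j|$ carry at least half of the $\ell_1$-norm of column $j$. This norm is at least $1-\delta$, because $\tau(\Lambda)<\infty$ implies $\{j\}\in\M_H^+$. Therefore
\[
\frac{1-\delta}2\norm{f}_1\le\sum_a\sum_j\min\big\{|A_{aj}f_j|,\,|\xi_{aj}|\big\}.
\]
Let $v_j=|r_j|+|f_j|$, and let $j_a$ maximize $|A_{aj}v_j|$. In row $a$, bound the term $j=j_a$ by $|\xi_{aj}|$ and every other term by $|A_{aj}f_j|$. The inner sum is then at most $|e_a|+\sum_{j\ne j_a}|A_{aj}v_j|$. Since $v$ is supported on $\Lambda$, Lemma~\ref{lem:col} yields
\[
\frac{1-\delta}2\norm{f}_1\le\norm{e}_1+\col(v)\le\norm{e}_1+8\delta L\big(\norm{r}_1+\norm{f}_1\big).
\]
The claim follows because $\frac{1-\delta}2-8\delta L\ge\frac12-\frac{17}2\delta L\ge\frac14$.
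\end{proof}

\begin{theorem}[Geometric convergence of \textsc{Head-IHT}]\label{thm:iht}
Let $x\in\cM$ and $y=Ax+e$, where $A$ satisfies assumption (a) of Theorem~\ref{thm:main}. Then
\[
\norm{x-x^{i+1}}_p\le\tfrac12\norm{x-x^i}_p+9\norm{e}_p .
\]
\end{theorem}
\begin{proof}
Let $r=x-x^i$, $S=\supp(x)$, and $\Lambda=S\cup\Gamma_s\supseteq\supp(r)$. By Lemma~\ref{lem:basic}(a) and Corollary~\ref{cor:prune},
\[
\tau(\Lambda)\le\frac1c+\frac8c+s\le L:=\frac{8^p+10}{c}.
\]
With $\delta=c/6000$, the product $\delta L$ is $18/6000$ for $p=1$ and $74/6000$ for $p=2$. In both cases $\delta L\le1/34$ and $\mu_p\delta L\le1/9$. Since $u-x=P(Ar+e)-r$, Lemma~\ref{lem:proxy} gives
\[
\eta:=\norm{(u-x)_\Lambda}_p\le\tfrac19\norm{r}_p+4\norm{e}_p .
\]
By the head guarantee, $\norm{u_{\Gamma_l\setminus\Gamma_{l-1}}}_p^p\ge c\norm{u_{S\setminus\Gamma_{l-1}}}_p^p\ge c\norm{u_{S\setminus\Gamma_s}}_p^p$ for each $l$. We sum over $l$ and use $cs\ge8^p$. As $x$ and $r$ agree outside $\Gamma_0$, we obtain
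\[
8\norm{u_{S\setminus\Gamma_s}}_p\le\norm{u_{\Gamma_s\setminus\Gamma_0}}_p\le\norm{r}_p+\eta .
\]
Finally, $x-u_{\Gamma_s}=(x-u)_\Lambda+u_{S\setminus\Gamma_s}$, so
\[
\norm{x-u_{\Gamma_s}}_p\le\tfrac98\eta+\tfrac18\norm{r}_p\le\tfrac14\norm{r}_p+\tfrac92\norm{e}_p .
\]
By Corollary~\ref{cor:prune}, pruning at most doubles this error.
\end{proof}

Induction on $i$ gives the error bound in Theorem~\ref{thm:main}(a). The input to \textsc{Prune} has at most $kL$ nonzero entries. So an iteration consists of one multiplication by $A$, one evaluation of $P$, and $O(c^{-1}\log(2k/c))$ head calls with $O(n)$ additional time each. This proves case (a).

\section{Recovery for Any RIP Constant}\label{sec:pursuit}

Now let $p=2$. When $\delta$ is close to one, $A^TAr$ is a poor estimate of $r$. Algorithm~\ref{alg:pursuit} therefore solves a least-squares problem after every head call. We write $\mathrm{LS}(\Gamma)$ for a minimizer of $\norm{y-Az}_2$ over the vectors $z$ supported on $\Gamma$. Throughout this section, $x\in\cM$, $y=Ax+e$, and $A$ satisfies assumption (b) of Theorem~\ref{thm:main}.

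\begin{algorithm}[t]
\caption{Head-only pursuit}\label{alg:pursuit}
\begin{algorithmic}[1]
\Function{Head-Pursuit}{$y,A,t$}
\State $x^0\gets0$,\quad $s\gets\lceil256/(c(1-\delta))\rceil$
\For{$i\gets0,\dots,t-1$}
  \State $\Gamma_0\gets\supp(x^i)$,\quad $z^0\gets\mathrm{LS}(\Gamma_0)$
  \For{$l\gets0,\dots,s-1$}
    \State $\Gamma_{l+1}\gets\Gamma_l\cup H(A^T(y-Az^l))$,\quad $z^{l+1}\gets\mathrm{LS}(\Gamma_{l+1})$
  \EndFor
  \State $x^{i+1}\gets\textsc{Prune}(z^s)$
\EndFor
\State \textbf{return} $x^t$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
In iteration $i$, we have $\norm{y-Az^s}_2^2\le\norm{e}_2^2+\frac8{cs}\norm{x-x^i}_2^2$.
\end{lemma}
\begin{proof}
Let $S=\supp(x)$, $D=\norm{x-x^i}_2$, and $\Delta_l=\norm{y-Az^l}_2^2-\norm{e}_2^2$. The sequence $\Delta_l$ is nonincreasing, so we may assume that all of its terms are positive. Fix $l<s$, and let $g=A^T(y-Az^l)$ and $\Omega=H(g)$. The vector $g$ vanishes on $\Gamma_l$ by the optimality of $z^l$. By convexity of $z\mapsto\norm{y-Az}_2^2$,
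\[
\Delta_l\le2\langle g,x-z^l\rangle=2\langle g,x_{S\setminus\Gamma_l}\rangle\le2\norm{g_S}_2\,D ,
\]
where we used that $x^i$ vanishes outside $\Gamma_l$. In particular, $D>0$. The vector $z^l+g_\Omega/2$ is supported on $\Gamma_{l+1}$, and $\norm{Ag_\Omega}_2^2\le2\norm{g_\Omega}_2^2$ by the model-RIP. Hence
\[
\Delta_{l+1}\le\Delta_l-\norm{g_\Omega}_2^2+\tfrac14\norm{Ag_\Omega}_2^2\le\Delta_l-\frac c2\norm{g_S}_2^2\le\Delta_l-\frac{c\,\Delta_l^2}{8D^2}.
\]
It follows that $1/\Delta_{l+1}\ge1/\Delta_l+c/(8D^2)$. Summing over $l$ gives $\Delta_s\le8D^2/(cs)$.
\end{proof}

\begin{theorem}[Geometric convergence of \textsc{Head-Pursuit}]\label{thm:pursuit}
The iterates of Algorithm~\ref{alg:pursuit} satisfy
\[
\norm{x-x^{i+1}}_2\le\frac12\norm{x-x^i}_2+\frac6{\sqrt{1-\delta}}\norm{e}_2 .
\]
\end{theorem}
\begin{proof}
The vector $x-z^s$ is supported on $U\cup\Gamma$, where $U$ is the union of the $s$ sets returned by $H$ in the inner loop, and $\Gamma=\supp(x)\cup\supp(x^i)$. By Lemma~\ref{lem:basic}(a) and Corollary~\ref{cor:prune}, $\Gamma\in\F_L$ for $L=9/c$. Let $q=1+\lceil36/(c(1-\delta))\rceil$. Then $s+q\le K$ and $2L/(q-1)\le(1-\delta)/2$. Lemmas~\ref{lem:transfer} and~\ref{lem:greedy} give
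\[
\sqrt{\frac{1-\delta}2}\,\norm{x-z^s}_2\le\norm{A(x-z^s)}_2\le\norm{y-Az^s}_2+\norm{e}_2\le\sqrt{\frac{1-\delta}{32}}\,\norm{x-x^i}_2+2\norm{e}_2 .
\]
Thus $\norm{x-z^s}_2\le\frac14\norm{x-x^i}_2+3\norm{e}_2/\sqrt{1-\delta}$, and Corollary~\ref{cor:prune} completes the proof.
\end{proof}

Induction on $i$ gives the error bound in Theorem~\ref{thm:main}(b). The vector $z^s$ has at most $k(s+8/c)$ nonzero entries, which gives the bound on the number of calls. This completes the proof of Theorem~\ref{thm:main}.

For $p=2$, the dependence of both assumptions on $c$ is optimal. Let $\M$ consist of all sets of size $N$ and $\M_H$ of all singletons. Returning the largest entry is a head oracle with $c=1/N$. For $q<N$, the orthogonal projection with kernel spanned by $\one_{[N]}$ has the $(qc,\M_H^{\oplus q})$-model-RIP, yet it maps a nonzero signal in $\cM$ to zero. So one needs $\delta=O(c)$ in case (a), and $K=\Omega(1/c)$ for constant $\delta$ in case (b).

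\begin{corollary}\label{cor:proper}
In the setting of Theorem~\ref{thm:main}, let $T$ be a $(c_T,\M,\M_T,p)$-tail oracle, and let $\xhat$ be the restriction of $x^t$ to $T(x^t)$. Then $\supp(\xhat)\in\M_T^+$ and $\norm{x-\xhat}_p\le(1+c_T)\big(2^{-t}\norm{x}_p+C\norm{e}_p\big)$.
\end{corollary}
\begin{proof}
Since $x\in\cM$, we have $\norm{x^t-\xhat}_p\le c_T\norm{x^t-x}_p$. Now apply the triangle inequality.
\end{proof}

\section{Case Studies}\label{sec:cases}

In this section $p=2$, and $A$ has i.i.d.\ $N(0,1/m)$ entries. We say that \textsc{Head-IHT} \emph{succeeds} if $\norm{x-x^t}_2\le2^{-t}\norm{x}_2+18\norm{e}_2$ simultaneously for all $x\in\cM$, all $e$, and all $t$. Both of our head oracles rest on the following result.

\begin{fact}[\cite{NWF}]\label{fact:greedy}
Given a family of sets and nonnegative weights on the elements, choose $g$ times a set of largest uncovered weight. The chosen sets cover at least a $1-\exp(-1)>1/2$ fraction of the largest weight that any $g$ sets of the family cover.
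\end{fact}

\subsection{Overlapping Groups}

Let $G_1,\dots,G_M\subseteq[n]$ be arbitrary nonempty groups of total size $Z=\sum_i|G_i|$, and let $1\le g\le M$. Let $\M$ consist of the unions of at most $g$ groups, and let $k$ be the largest size of such a union.

Consider a tail oracle with output model $\M^{\oplus K}$ and any finite $c_T$. On the all-ones vector, it returns $[n]$ if $g$ groups cover $[n]$, and it cannot return $[n]$ unless $Kg$ groups do. So it approximates the optimum of set cover within a factor $K$, which is NP-hard for $K=(1-\alpha)\ln n$ and every fixed $\alpha>0$~\cite{DS}. Theorem~\ref{thm:main} avoids this logarithmic loss.

\begin{theorem}\label{thm:groups}
For the group model, \textsc{Head-IHT} succeeds with probability at least $1-\exp(-k)$ from $m=O(k+g\log(2M/g))$ measurements. An iteration takes one multiplication each by $A$ and $A^T$, and $O((n+Z\log2M)\log2k)$ additional time.
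\end{theorem}
\begin{proof}
By Fact~\ref{fact:greedy} with weights $z_j^2$, the greedy algorithm is a head oracle with $c=1/2$ and $\M_H=\M$. Keep the uncovered weights of the groups in a heap. Each coordinate becomes covered at most once and then updates the groups that contain it, so a call takes $O(n+Z\log2M)$ time. Since $|\M|\le(3M/g)^g$, the claim follows from Fact~\ref{fact:rip} and Section~\ref{sec:iht}.
\end{proof}

As a function of $k$, $g$, and $M$, the measurement bound is optimal. Every scheme needs $k$ measurements, and disjoint groups contain the ordinary $g$-sparse problem in dimension $M$.

\subsection{The CEMD Model}

View a signal as an $h\times w$ array with $n=hw\ge2$. A support in the CEMD model $\M_{k,B}$ of~\cite{HIS} is a disjoint union of $k/w$ paths. Each path has one entry in every column, and the vertical distances between consecutive entries, summed over all paths, are at most $B$. As in~\cite{HIS}, we assume $w=\Omega(\log h)$. We embed this model into a group model whose groups are short pieces of paths.

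Let $D=1+\lfloor B/k\rfloor$ and $\ell=\min\{w,\lceil\log_2n\rceil\}$, so that $\ell=\Theta(\log n)$. The \emph{level} of an entry in row $a$ is $\lceil a/D\rceil$. The \emph{cost} of a step between adjacent columns is the absolute difference of the two levels. Split the columns into \emph{slabs} of $\ell$ consecutive columns, the last of which may be shorter.

\begin{definition}[Segment]
A segment consists of one entry from each column of an interval inside a slab, such that its steps have total cost at most $\ell$. Let $\M_H$ be the family of unions of at most $g=\lfloor4k/\ell\rfloor$ segments.
\end{definition}

\begin{lemma}\label{lem:segments}
We have $\M_{k,B}\subseteq\M_H$. The sets in $\M_H$ have size at most $4k$, and $\log|\M_H|=O(k\log(2+B/k))$.
\end{lemma}
\begin{proof}
A step of vertical distance $u$ costs at most $u/D+1$, so the paths of a support in $\M_{k,B}$ have total cost at most $B/D+k\le2k$. Cutting the paths at the slab boundaries gives $(k/w)\lceil w/\ell\rceil\le2k/\ell$ pieces. Scan each piece from left to right, and cut it at every step that would raise the cost of the current segment above $\ell$. Charge the cut to this step and to the steps of the segment just completed. These steps cost more than $\ell$ in total, and no step is charged twice. So there are at most $2k/\ell$ further cuts, which proves the inclusion.

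A segment has at most $\ell$ entries. It is determined by its first entry ($n$ choices), its length (at most $2^\ell$), the costs of its steps (at most $\binom{2\ell}\ell\le4^\ell$), their directions (at most $2^\ell$), and the rows within the levels (at most $D^\ell$). Hence $\log|\M_H|\le g\log(1+n(16D)^\ell)=O(k\log2D)$.
\end{proof}

\begin{lemma}\label{lem:cemdhead}
There is a $(2^{-1/2},\M_{k,B},\M_H,2)$-head oracle that runs in time $O(n\log^3n)$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:greedy} and Lemma~\ref{lem:segments}, it suffices to choose $g$ segments greedily. A \emph{cell} is the set of entries with a given column and level. Sort each cell by weight. Costs depend only on levels, so a best segment may take an entry of largest uncovered weight from each cell it visits. This entry can be maintained in constant time per update.

A \emph{window} consists of the cells of one slab with levels in $\{u\ell+1,\dots,(u+2)\ell\}$, for an integer $u\ge0$. The levels of a segment differ by at most $\ell$, so every segment lies in a window. A window has at most $2\ell^2$ cells and meets at most two other windows, and every cell lies in at most two windows.

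We find a best segment in a window by dynamic programming over the columns. A state consists of the last cell and the cost used so far, and it has at most $2\ell$ predecessors. This takes $O(\ell^2)$ time per cell. We store the optima of all windows in a heap. A greedy step changes one window, so at most three optima must be recomputed, in time $O(\ell^4+\log n)$. The total time is $O(n\log n+n\ell^2+g(\ell^4+\log n))=O(n\log^3n)$.
\end{proof}

Combining the two lemmas with Fact~\ref{fact:rip} and Section~\ref{sec:iht} gives the following.

\begin{theorem}\label{thm:cemd}
For the CEMD model, \textsc{Head-IHT} succeeds with probability at least $1-\exp(-k)$ from $m=O(k\log(2+B/k))$ measurements. An iteration takes one multiplication each by $A$ and $A^T$, and $O(n\log^4n)$ additional time.
\end{theorem}

The corresponding bound on the additional time in~\cite{HJLW} is at least of order $nh\frac kw\log n$. Our gain concerns the projections only: multiplication by a dense matrix takes $O(mn)$ time in both schemes.

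\section{Conclusions}

For structured sparsity models, a head oracle suffices for robust recovery under the model-RIP, and a tail oracle does not. A new model therefore needs only one approximation algorithm, for a maximization problem.

The restriction to coordinate subspaces is essential. In the setting of general unions of subspaces~\cite{HISuos}, let the model be the line spanned by an unknown $x$ with $x_1=1$ and $\norm{x}_1\le2$. Since $|\langle x,z\rangle|/\norm{x}_2\le2\norm{z}_\infty$, the coordinate axis of the largest entry of $z$ is a head approximation with $c_H=1/2$. This oracle reveals nothing about $x$, so exact recovery takes $n-1$ measurements.

Two questions remain open. The first is whether a constant number of head calls per iteration is enough. The second is whether RIP constants close to one can also be handled in the $\ell_1$-norm.

\end{document}
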